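\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A Short Proof of the Capacity of\\ Clustered Distributed Storage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sohn, Choi, Yoon and Moon determined the capacity of a distributed storage
system whose nodes are grouped into clusters of size $n_I$ and whose repair
bandwidth is at least as large within a cluster as across clusters. The known
proofs locate the worst failure pattern by two successive optimizations, one
over the order in which nodes fail and one over their distribution among the
clusters. It is shown here that neither optimization is needed. Both are
replaced by a single observation: in a sequence that cycles through $n_I$
values, any $n_I$ consecutive terms are distinct. This gives a short and
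self-contained proof of the capacity formula for all parameters. With a small
change, the argument also gives the capacity when the clusters have arbitrary
unequal sizes.
\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{ata} centers protect files against disk failures by spreading
coded data over many storage nodes. Rebuilding a lost node consumes network
bandwidth, and Dimakis \textit{et al.} \cite{dimakis} quantified this cost by
means of information flow graphs. They obtained the capacity of a distributed
storage system (DSS) in which all links are alike.

In practice, nodes sit in racks, and traffic between racks is more expensive
than traffic within a rack. Sohn, Choi, Yoon and Moon \cite{sohnconf,sohn}
therefore introduced the \textit{clustered DSS}, in which a newcomer downloads
$\beta_I$ from each node of its own cluster and $\beta_c\le\beta_I$ from each
other node. Their main result \cite[Theorem~1]{sohn} is a closed-form expression
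for its capacity, and their storage--bandwidth trade-offs are derived from that
expression. The formula is compact, but its proof is long, because the value of
a cut now depends both on which nodes fail and on the order of the failures.

\subsection{Main Contributions}

\subsubsection{A Short Proof of the Capacity Formula}
We prove \cite[Theorem~1]{sohn} in full, starting from the definition of the
information flow graph. The bandwidth that a cut charges to a failed node is the
sum of two terms. One depends only on how many nodes have failed so far, and the
other only on how many have failed in the same cluster. The two terms can be
bounded separately. The bound on the first is immediate, and the bound on the
second comes from cutting a periodic sequence into one block per cluster. There
is no exchange argument, no induction, and no case analysis on the storage size
or on $\beta_c$. Appendix~\ref{app:main} contains the entire proof and relies on
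no outside result.

\subsubsection{Clusters of Unequal Sizes}
As a by-product, we obtain the capacity for arbitrary cluster sizes. This
extension plays no part in the proof of the main theorem.

\subsection{Related Works}

The proof in \cite[Appendix~A]{sohn} encodes a failure pattern by a selection
vector and an ordering vector. It first shows that a ``vertical'' ordering,
produced by an algorithm, is optimal for every selection. This step uses an
invariance property, adjacent transpositions and a comparison of running sums.
It then shows, by induction on partial sums, that a ``horizontal'' selection is
optimal. The formula and the extremal failure pattern used below are due to
those authors. In contrast to their proof, the present one compares an arbitrary
cut with the formula directly.

Wang, Wang and Luo \cite{wang} gave another proof, which also allows fewer
cross-cluster helpers, and Wang \textit{et al.} \cite{wangshum} treated a system
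with one additional separate node. Both works keep the two optimization stages.
The ordering stage of \cite{wang} compares sums of the smallest incoming
weights, and uses the fact that the multiset of intra-cluster coefficients does
not depend on the order. It is the closest precedent for Part~II-2 of our proof.
Majorization was also used in \cite{sohncodes} to analyze explicit codes for the
clustered model.

Three ingredients of our proof are borrowed. The reduction from cuts to lists of
$k$ nodes (Parts~I and~II-1) is the argument of \cite{dimakis}, which was
adapted to heterogeneous systems in \cite{ernvall} and to clusters in
\cite{sohn}. Treating a cut-set bound as a minimum of linear forms is standard;
see, e.g., \cite{duursma}. Cutting a periodic sequence into consecutive blocks
is McNaughton's wrap-around rule from preemptive scheduling \cite{mcnaughton}.
The contribution here is to apply that rule to failure patterns and so to remove
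both optimization stages.

\subsection{Organization}

Section~\ref{sec:background} recalls information flow graphs.
Section~\ref{sec:capacity} describes the clustered model and states the capacity
theorem. Section~\ref{sec:further} comments on extensions, and
Section~\ref{sec:conclusion} concludes. The proofs are in the appendices.

\section{Background}\label{sec:background}

\subsection{Information Flow Graph}

A DSS has $n$ \textit{positions}, each occupied by one storage node at any time.
In the information flow graph, a node $v$ consists of two vertices $v_{in}$ and
$v_{out}$, joined by a \textit{storage edge} $v_{in}\to v_{out}$ of capacity
$\alpha$. A source $\mathrm{S}$ has an edge of infinite capacity to the input
vertex of each of the $n$ initial nodes.

Finitely many failures then occur, one at a time, and a position may fail more
than once. A failed node is replaced by a \textit{newcomer} $v$ in the same
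position. The newcomer has a \textit{repair edge} $x_{out}\to v_{in}$ from each
of its helpers $x$, which are current nodes at other positions. Finally, a data
collector $\mathrm{DC}$ receives edges of infinite capacity from the output
vertices of $k$ current nodes.

\subsection{Notation Used in the Paper}

We write $[m]=\{1,\dots,m\}$ and let $\mathcal{G}$ be the set of all information
flow graphs of the system. A \textit{cut} $c=(U,\overline{U})$ of
$G\in\mathcal{G}$ is a partition of the vertices with $\mathrm{S}\in U$ and
$\mathrm{DC}\in\overline{U}$. Its value $w(G,c)$ is the total capacity of the
edges from $U$ to $\overline{U}$. Nodes are ordered by age. The initial nodes
are the oldest, in some fixed order, so every helper is older than the newcomer
it helps.

\section{Capacity of Clustered DSS}\label{sec:capacity}

\subsection{Clustered Distributed Storage System}

The $n$ positions form $L$ clusters of size $n_I=n/L$, and $N(l,j)$ denotes
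position $j$ of cluster $l$. All $n-1$ surviving nodes help each newcomer. A
repair edge has capacity $\beta_I$ if it stays within a cluster, and $\beta_c$
otherwise. As in \cite{sohn}, the \textit{capacity} is the smallest min-cut of
any information flow graph:
\begin{equation}
\mathcal{C}(\alpha,\beta_I,\beta_c)=\min_{G\in\mathcal{G}}\ \min_{c}\ w(G,c).
\end{equation}
Network coding \cite{ahlswede,dimakis} gives this quantity its meaning as the
largest file size that can be stored under functional repair.

\subsection{Assumptions for the System}

We assume only that $1\le k\le n$, $\alpha\ge0$ and $\beta_I\ge\beta_c\ge0$. The
further conditions $k>n_I$ and $L\ge2$ imposed in \cite{sohn} are not needed.

\subsection{The Closed-Form Solution for Capacity}

\begin{theorem}[Sohn, Choi, Yoon and Moon \cite{sohn}]\label{thm:main}
A clustered DSS with parameters $(n,k,L,\alpha,\beta_I,\beta_c)$ has capacity
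\begin{multline}\label{eq:capacity}
\mathcal{C}(\alpha,\beta_I,\beta_c)=\sum_{i=1}^{n_I}\sum_{j=1}^{g_i}
\min\Big\{\alpha,\\
\rho_i\beta_I+\Big(n-\rho_i-j-\sum_{m=1}^{i-1}g_m\Big)\beta_c\Big\},
\end{multline}
where $\rho_i=n_I-i$ and
\begin{equation}
g_i=\begin{cases}
\lfloor k/n_I\rfloor+1, & i\le (k \bmod n_I),\\
\lfloor k/n_I\rfloor, & \text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

Appendix~\ref{app:main} gives the proof. It starts from the fact that $g_i$
counts the occurrences of $\rho_i$ among the first $k$ terms of the periodic
sequence
\begin{equation}\label{eq:periodic}
n_I-1,\dots,1,0,\ \ n_I-1,\dots,1,0,\ \ \dots
\end{equation}
Every failure pattern is then compared with this one sequence.

\section{Further Comments}\label{sec:further}

\subsection{Clusters of Unequal Sizes}

Keep the model above, but let cluster $l$ have $n_l$ positions, where
$n_1\le\dots\le n_L$ and $\sum_l n_l=n$. The role of \eqref{eq:periodic} is then
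played by
\begin{equation}\label{eq:runs}
n_1-1,\dots,0,\ \ n_2-1,\dots,0,\ \ \dots,\ \ n_L-1,\dots,0.
\end{equation}

\begin{theorem}\label{thm:unequal}
Let $a_1^*\ge\dots\ge a_k^*$ be the first $k$ terms of \eqref{eq:runs}, sorted.
The system with cluster sizes $n_1\le\dots\le n_L$ has capacity
\begin{equation}
\sum_{t=1}^{k}\min\{\alpha,\ a_t^*\beta_I+(n-t-a_t^*)\beta_c\}.
\end{equation}
\end{theorem}

The proof is given in Appendix~\ref{app:unequal}. The case of equal clusters
together with one cluster of size one was treated in \cite{wangshum}.

\subsection{Fewer Helper Nodes}

Like \cite[Theorem~1]{sohn}, both theorems concern repair from all surviving
nodes. This is what makes the bandwidth in \eqref{eq:omega} below a sum of two
separate terms. The results of \cite{wang,wangshum} for fewer cross-cluster
helpers are not reproved here.

\section{Conclusion}\label{sec:conclusion}

The capacity of a clustered DSS follows from the classical cut argument for
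regenerating codes and one elementary property of a periodic sequence. No
optimization over selections or orderings of the failed nodes is required, and
the same method covers clusters of unequal sizes.

\appendices
\numberwithin{equation}{section}

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Put $\Delta=\beta_I-\beta_c\ge0$. Let $\bm{u}$ consist of the first $k$ terms of
\eqref{eq:periodic}, and let $a_1^*\ge\dots\ge a_k^*$ be these terms, sorted.
Since $\rho_i$ occurs $g_i$ times in $\bm{u}$, we have $a_t^*=\rho_i$ for
$t=j+\sum_{m<i}g_m$ with $j\in[g_i]$. The right-hand side of
\eqref{eq:capacity} is therefore
\begin{equation}\label{eq:T}
T=\sum_{t=1}^k\min\{\alpha,\omega_t^*\},\qquad
\omega_t^*=(n-t)\beta_c+a_t^*\Delta .
\end{equation}

Given a list $p_1,\dots,p_k$ of distinct positions, let $a_t$ be the number of
positions in the cluster of $p_t$ that lie outside $\{p_1,\dots,p_t\}$. Thus
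$a_t=n_I-j$ when $p_t$ is the $j$th listed position of its cluster. The repair
edges that reach a newcomer at $p_t$ from the $n-t$ positions outside
$\{p_1,\dots,p_t\}$ have total capacity
\begin{equation}\label{eq:omega}
\omega_t=(n-t)\beta_c+a_t\Delta .
\end{equation}

\begin{lemma}\label{lem:wrap}
For every list of $k$ distinct positions, there is a rearrangement
$(b_1,\dots,b_k)$ of $\bm{u}$ with $a_t\ge b_t$ for all $t$.
\end{lemma}

\begin{proof}
Let $s_l$ be the number of listed positions in cluster $l$. Cut $\bm{u}$ into
consecutive blocks of lengths $s_1,\dots,s_L$. Since $s_l\le n_I$, the entries
of block $l$ are distinct, so its $j$th largest entry is at most $n_I-j$. Take
this entry as $b_t$, where $p_t$ is the $j$th listed position of cluster $l$.
\end{proof}

For example, if $n_I=5$, $k=8$ and $(s_1,s_2,s_3)=(4,3,1)$, the blocks are
$(4,3,2,1)$, $(0,4,3)$, $(2)$. After sorting, they lie entrywise below the
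values of $a_t$ in the three clusters, which are $(4,3,2,1)$, $(4,3,2)$, $(4)$.

\medskip
\textit{Part I. Some cut of some graph has value $T$.}

For $i=1,\dots,n_I$ in turn, let the positions $N(1,i),\dots,N(g_i,i)$ fail.
Because $L\ge g_1\ge g_2\ge\cdots$, these positions exist, and $N(l,i)$ is the
$i$th to fail in its cluster. The resulting list $p_1,\dots,p_k$ thus has
$a_t=a_t^*$ and $\omega_t=\omega_t^*$.

Connect $\mathrm{DC}$ to the $k$ newcomers $v^1,\dots,v^k$. Let $\overline{U}$
consist of $\mathrm{DC}$, all the vertices $v^t_{out}$, and those vertices
$v^t_{in}$ for which $\omega_t^*<\alpha$. If $\omega_t^*\ge\alpha$, then $v^t$
contributes its storage edge to the cut. Otherwise it contributes its repair
edges from initial nodes, which are the helpers outside $\{p_1,\dots,p_t\}$, and
these edges have total capacity $\omega_t^*$. No other edge enters
$\overline{U}$, so the cut has value $T$.

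\medskip
\textit{Part II. Every cut of every graph has value at least $T$.}

Fix $G\in\mathcal{G}$ and a cut $c=(U,\overline{U})$. We may assume that its
value is finite.

\medskip
\textit{Part II-1. From the cut to a list.}

Call a node \textit{marked} if its output vertex is in $\overline{U}$. The $k$
nodes contacted by $\mathrm{DC}$ are marked and occupy distinct positions. From
each position that ever holds a marked node, take the oldest such node. Let
$v^1,\dots,v^k$ be the $k$ oldest nodes taken, oldest first, and let
$p_1,\dots,p_k$ be their positions. These positions are distinct, and every
marked node older than $v^t$ is at one of $p_1,\dots,p_{t-1}$.

Let $B=\{t\in[k]:v^t_{in}\in\overline{U}\}$ and $m=|B|$. If $t\notin B$, the
storage edge of $v^t$ is in the cut. If $t\in B$, then $v^t$ is a newcomer,
since no infinite edge from $\mathrm{S}$ is in the cut. Its helpers outside
$\{p_1,\dots,p_t\}$ are older than $v^t$ and hence unmarked, so their repair
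edges to $v^t$ are in the cut. Edges counted for different $t$ end at different
nodes. By \eqref{eq:omega},
\begin{equation}\label{eq:linear}
w(G,c)\ge(k-m)\alpha+\sum_{t\in B}\omega_t .
\end{equation}

\textit{Part II-2. From the list to $T$.}

Any $m$ terms of a non-increasing sequence sum to at least its last $m$ terms.
Apply this to $(n-t)_{t=1}^k$ and to $(a_t^*)_{t=1}^k$. The sequence $(b_t)$ of
Lemma~\ref{lem:wrap} is a rearrangement of the latter, so
\begin{equation}\label{eq:tail}
\sum_{t\in B}\omega_t
\ge\beta_c\sum_{t\in B}(n-t)+\Delta\sum_{t\in B}b_t
\ge\sum_{t=k-m+1}^{k}\omega_t^* .
\end{equation}
Combining \eqref{eq:linear} and \eqref{eq:tail} gives
\begin{equation*}
w(G,c)\ge\sum_{t=1}^{k-m}\alpha+\sum_{t=k-m+1}^{k}\omega_t^*\ge T,
\end{equation*}
because the $t$th summand is at least $\min\{\alpha,\omega_t^*\}$. Together with
Part~I, this proves $\mathcal{C}=T$. \hfill$\square$

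\section{Proof of Theorem~\ref{thm:unequal}}\label{app:unequal}

Now let $\bm{u}$ consist of the first $k$ terms of \eqref{eq:runs}, and call
$n_l-1,\dots,0$ the $l$th \textit{run}. Define $T$, $a_t$ and $\omega_t$ as in
Appendix~\ref{app:main}, so that $a_t=n_l-j$ when $p_t$ is the $j$th listed
position of cluster $l$. Parts~I and~II use the cluster sizes only through two
facts: some list has $a_t=a_t^*$ for all $t$, and Lemma~\ref{lem:wrap} holds. We
check both.

For the first fact, attach the position $N(l,j)$ to the term $n_l-j$ of the
$l$th run. List the positions attached to $\bm{u}$ in non-increasing order of
their terms. Those of cluster $l$ appear in the order $N(l,1),N(l,2),\dots$, so
$a_t=a_t^*$.

For the second, take any list and cut $\bm{u}$ into consecutive blocks of
lengths $s_1,\dots,s_L$ as before. Block $l$ lies within the first $l$ runs,
since $s_1+\dots+s_l\le n_1+\dots+n_l$. Hence its entries are at most $n_l-1$.
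Consider its $j$ largest entries, and let $x$ be the least of them. If they lie
in one run, they are distinct, so $x\le n_l-j$. Otherwise two of them lie in
different runs, and the block also contains the last $x$ terms $x-1,\dots,0$ of
the earlier run. Then $j+x\le s_l\le n_l$, and again $x\le n_l-j$. The
assignment in the proof of Lemma~\ref{lem:wrap} therefore still satisfies
$a_t\ge b_t$. \hfill$\square$

\end{document}
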